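\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\al}{\alpha}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title{Linear independence of a positive proportion\\
of the values of an entire $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Theorem 1 of [Ro] applies to the $q$-exponential and Tschakaloff functions
$$
E_q(z)=\sum_{k\ge0}\frac{z^k}{(q-1)(q^2-1)\cdots(q^k-1)},\qquad
T_q(z)=\sum_{k\ge0}q^{-k(k+1)/2}z^k\qquad(|q|>1).
$$
It shows that $1,E_q(\al_1),\dots,E_q(\al_n)$ are linearly independent over
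$\Q$, at nonzero rational points that are distinct modulo $q^{\Z}$ and are not
zeros of $E_q$, provided that the rational base $q=a/b$ satisfies
\begin{equation}\label{rochev}
\frac{\log|b|}{\log|a|}<\frac1{n+1+\sqrt{n(n+1)}}\,.
\end{equation}
By analogy with the Lindemann--Weierstrass theorem, one expects such
independence for every algebraic base and over every number field. However,
for a fixed $q\notin\Z$, condition \eqref{rochev} allows only boundedly many
points, and the results over number fields ([AMV], [Ma]) carry restrictions of
the same kind. We prove that a positive proportion of the values are
independent, with no such restriction and for every transcendental entire
solution of a linear $q$-difference equation.

Let $K$ be a number field. For each place $w$, let $|\cdot|_w$ extend the usual
absolute value of $\Q_w$, and put $d_w=[K_w:\Q_w]/[K:\Q]$. Fix a place $v$ and
an element $q\in K$ with $|q|_v>1$, and set
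$$
\theta=\sum_w d_w\log\max(1,|q|_w),\qquad
\lambda=\frac{\theta}{d_v\log|q|_v}\ge1 .
$$
Let $\Cv$ be the completion of an algebraic closure of $K_v$. Let
$f(z)=\sum a_kz^k$ be an entire function on $\Cv$, not a polynomial, such that
\begin{equation}\label{eq}
p_m(z)f(q^mz)+\dots+p_1(z)f(qz)+p_0(z)f(z)=p(z),
\end{equation}
where $m\ge1$, the polynomials $p_l,p\in K[z]$ have degree at most $g\ge1$, and
$p_0p_m\ne0$. Finally, let $\kappa>0$ satisfy
\begin{equation}\label{kappa}
|a_k|_v\le|q|_v^{-\kappa k^2+O(k)}\qquad(k\to\infty).
\end{equation}
Such a $\kappa$ always exists (Lemma 1). By a \emph{class} we mean a coset of
$q^{\Z}$ in $K^\times$.

\begin{theo}
Let $0<\rho<2\kappa/\lambda$. There is a finite set $\cE$ of classes with the
following property. For every $n$ and all $\al_1,\dots,\al_n\in K^\times$ lying
in distinct classes outside $\cE$, the numbers
$$
1,\qquad f(\al_iq^j)\quad(1\le i\le n,\ 0\le j<m)
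$$
span a $K$-vector space of dimension at least $1+\rho n$. The cardinality of
$\cE$ is bounded in terms of $m,g,\kappa,\lambda$ and $\rho$.
\end{theo}

\begin{cor}
Suppose that $m=1$, and choose one point $\al$ in each class. After finitely
many of these points are removed, the numbers $f(\al)$ can be partitioned into
$\lfloor\lambda/(2\kappa)\rfloor+1$ families, each of which, together with $1$,
is linearly independent over $K$.
\end{cor}

For $E_q$ and $T_q$ we have $m=1$ and $\kappa=1/2$, so any proportion
$\rho<1/\lambda$ is allowed. Take for example $K=\Q$ and $q=3/2$, so that
$\lambda=2.709\ldots$ Outside finitely many classes, $n$ values of $E_{3/2}$ span
a space of dimension at least $0.369\,n$, and all the values fall into three
independent families. This base lies outside the range of the irrationality
theorem for $E_q$ in [KRVZ]. For $q=a/b$ and fixed $n$, Theorem~1 gives full
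independence of $n$ values, outside finitely many classes, as soon as
$\log|b|/\log|a|<1/n$. This range is more than twice as wide as \eqref{rochev}.

Any proportion below $1/\lambda$ of the $mn$ values is also obtained for the
Rogers--Ramanujan function ($m=2$, $\kappa=1$) and for the series
$\sum_k z^k/(P(q)\cdots P(q^k))$ with $P\in K[z]$ of degree $m$
($\kappa=m/2$). Taking $\lambda=1$, we see that the factor $2$ in
$2\kappa/\lambda$ cannot be increased. We do not obtain the full linear
independence of all the values when $\lambda>1$, and the proof does not locate
the exceptional classes.

Finiteness theorems for the points at which a single value is exceptional are
due to Bundschuh--Waldschmidt [BW] and Duverney [Du]. Lower bounds for
dimensions go back to Bundschuh and V\"a\"an\"anen [BV\"a], who treated the
derivatives of $E_q$ at one point; see also [T\"o] and the survey [Bu]. We know
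of no earlier bound proportional to $n$ that holds for arbitrary points and an
arbitrary base.

The proof uses the sums
$$
I(c,t,l)=\sum_{x\in X}c_x\,x^t f(q^lx),
$$
where $X$ consists of the points $\al_iq^j$ with $0\le j<L$, and the weights
$c_x\in K$ annihilate all polynomials of low degree. Its framework is Siegel's
method, which was adapted to $q$-difference equations in [AMV]. The factor
$1/\lambda$ plays the part of $1/[K:\Q]$ in Shidlovskii's lower bound for the
rank of values of $E$-functions [Sh].

\begin{itemize}
\item Lemma 2 shows that the sums are small. Lemma 3 bounds their coefficients
as linear forms in the values of $f$.
\item Lemmas 4 and 5 are zero estimates. The first says that the sums attached
to one vector $c$ span, up to bounded codimension, all the values in the classes
met by its support. The second finds a fixed nonzero number in the span of
sufficiently many sums.
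\item Siegel's lemma (Lemma 6) controls only the average height of the weights.
Lemma 7 compares the successive heights with the successive ranks, in the spirit
of the slope method [Bo], and loses nothing in the constant.
\item Lemma 8 applies the product formula to a determinant of these sums.
\end{itemize}

\section{Auxiliary results}

For a nonzero vector $c$ over $K$, write $|c|_w=\max_x|c_x|_w$ and
$h(c)=\sum_wd_w\log|c|_w\ge0$.

\begin{lem}
Condition \eqref{kappa} holds with $\kappa=1/(2g)$.
\end{lem}

\begin{proof}
Let $F_j$ be the larger of $1$ and the supremum of $|f|_v$ on the circle
$|z|_v=|q|_v^j$. This sequence is nondecreasing. On large circles $|p_m|_v$ is
bounded below, so \eqref{eq} gives $F_{j+m}\ll|q|_v^{gj}F_{j+m-1}$. Hence
$F_j\le|q|_v^{gj^2/2+O(j)}$. Now use Cauchy's inequality
$|a_k|_v\le F_j|q|_v^{-jk}$ with $j=\lfloor k/g\rfloor$.
\end{proof}

Call a class \emph{regular} if it contains no zero of $p_0p_m$. At most $2g$
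classes are not regular. Along a regular class, \eqref{eq} is a recurrence that
can be solved in both directions. If $S\subset K^\times$ is a finite set of
points in distinct regular classes, put
$$
\cF(S)=\operatorname{Span}_K\{1,\ f(\al q^j):\al\in S,\ j\in\Z\},\qquad
r(S)=\dim_K\cF(S)-1 .
$$
To span $\cF(S)$, it is enough to take $1$ and any $m$ consecutive values from
each class. Thus $r(S)\le m|S|$. Moreover $r$ is subadditive and depends only on
the classes.

Fix such a set $S$, with $n$ elements, and write $\cF=\cF(S)$. Fix an integer
$M\ge2(m+1)$. Let $L$ be a sufficiently large multiple of $M^3$, and set
$$
X=\{\al q^j:\al\in S,\ 0\le j<L\},\qquad V=|X|=nL,
$$
$$
D=V/M,\qquad \tau=V/M^3,\qquad N=V-D .
$$
The space
$$
\cC=\Big\{c\in K^X:\ \sum_{x\in X}c_xx^k=0\ \text{ for }0\le k<D\Big\}
$$
has dimension $N$. In $I(c,t,l)$ we always take $0\le t<\tau$ and $0\le l<m$.
From now on, constants in $O(\cdot)$ depend only on $M,m,g$. Constants in
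$O_S(\cdot)$ may depend on all the fixed data, but not on $L,c,t,l$.

\begin{lem}
If $\kappa n\ge2M$, then every nonzero $c\in\cC$ satisfies
$$
d_v\log\frac{|I(c,t,l)|_v}{|c|_v}\le
-\frac{\kappa\theta}{\lambda}(D-\tau)^2+\theta DL+O_S(V).
$$
\end{lem}

\begin{proof}
Since $c\in\cC$,
$$
I(c,t,l)=\sum_{k\ge D-\tau}a_kq^{lk}\sum_{x\in X}c_xx^{k+t}.
$$
The term of index $k$ has absolute value at most $V|c|_v|q|_v^{E(k)}$, where
$$
E(k)=-\kappa k^2+(L+C)(k+\tau),\qquad C=O_S(1).
$$
For $k\ge D-\tau\ge nL/(2M)$ we have $E(k+1)-E(k)\le-L+C\le-1$. So the series is
dominated by a geometric series with first exponent
$E(D-\tau)=-\kappa(D-\tau)^2+(L+C)D$. Finally,
$d_v\log|q|_v=\theta/\lambda\le\theta$.
\end{proof}

\begin{lem}
For $\al\in S$ there are numbers $U_{\al,w}\ge1$ with
$$
\sum_wd_w\log U_{\al,w}\le\tfrac12 g\theta L^2+O_S(L)
$$
and with the following property. Each $f(\al q^j)$, $0\le j<L+m$, is a
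$K$-linear combination of $f(\al),\dots,f(\al q^{m-1}),1$ whose coefficients
have absolute value at most $U_{\al,w}$ at every place $w$.
\end{lem}

\begin{proof}
Put $\mathbf p(x)=(p_0(x),\dots,p_m(x),p(x))$. Let $\varepsilon_w=m+1$ if $w$ is
archimedean and $\varepsilon_w=1$ otherwise. Solving \eqref{eq} successively at
$z=\al,\al q,\dots,\al q^{L-1}$ shows that we may take
$$
U_{\al,w}=\prod_{j=0}^{L-1}
\varepsilon_w\frac{|\mathbf p(\al q^j)|_w}{|p_m(\al q^j)|_w}\,.
$$
By the product formula, the factor of index $j$ contributes
$\log(m+1)+h(\mathbf p(\al q^j))\le gj\theta+O_S(1)$ to the sum.
\end{proof}

For $c\in K^X$, let $S_c$ be the set of those $\al\in S$ whose class meets the
support of $c$. Put $b=2m(m+1)M^3$.

\begin{lem}
For every $c\in K^X$, the numbers $I(c,t,l)$ span a $K$-vector space of
dimension at least $r(S_c)-b$.
\end{lem}

\begin{proof}
For each $l$, let $\cU_l$ be the span of the $f(q^lx)$ with $c_x\neq0$, and let
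$\cU_l'\subset\cU_l$ be the span of the $I(c,t,l)$, $0\le t<\tau$. Since
$K+\sum_l\cU_l=\cF(S_c)$, it suffices to prove that
$k=\dim(\cU_l/\cU_l')$ is at most $2(m+1)M^3$. We may assume $k\geq1$. Note
that $k\le mn+1\le L$.

Choose $K$-linear forms $\varphi_1,\dots,\varphi_k$ on $\cF$ that vanish on
$\cU_l'$ and are linearly independent on $\cU_l$. The rational functions
$$
R_a(z)=\sum_{x\in X}\frac{c_x\,\varphi_a(f(q^lx))}{z-x}\qquad(1\le a\le k)
$$
are linearly independent, as their residues show. For $t<\tau$, the coefficient
of $z^{-t-1}$ in the expansion of $R_a$ at infinity is
$\varphi_a(I(c,t,l))=0$. After a change of basis among the $\varphi_a$, we may
assume that the $R_a$ vanish at infinity to pairwise distinct orders
$\nu_a>\tau$. Consider the Casoratian
$$
\Omega(z)=\det\big(R_a(q^iz)\big)_{1\le a\le k,\ 0\le i<k}.
$$
The Vandermonde determinant $\det(q^{-i\nu_a})$ is nonzero. Hence $\Omega\ne0$,
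and $\Omega$ vanishes at infinity to order $\sum_a\nu_a>k\tau$.

The entries of the matrix have at most simple poles. These lie among the points
$y=\al q^j$ with $\al\in S$ and $-k<j<L$, of which there are at most $2V$. At
such a point, each column of the matrix of residues is a multiple of
$(\varphi_a(\xi))_a$ for some $\xi\in\cF(\{\al\})$. The matrix of residues
therefore has rank at most $m+1$. After row operations with constant
coefficients, all but at most $m+1$ rows are regular at $y$, so $\Omega$ has a
pole of order at most $m+1$ there. A nonzero rational function has as many zeros
as poles. Hence $k\tau\le2(m+1)V$, which is the required bound.
\end{proof}

\begin{lem}
There are nonzero numbers $\eta_\al\in\cF$ $(\al\in S)$, independent of $L$,
with the following property. If $\cC'\subset\cC$ is a subspace of codimension
less than $\tau$, then the span of the $I(c,t,0)$, with $c\in\cC'$ and
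$0\le t<\tau$, contains one of the $\eta_\al$.
\end{lem}

\begin{proof}
Let $\cF^*$ be the dual of $\cF$ over $K$. For $\al\in S$, let $\cL_\al$ be the
subspace of those $\varphi\in\cF^*$ for which some $R\in K(z)$ satisfies
$$
R(\al q^j)=\varphi(f(\al q^j))\qquad\text{for all }j\in\Z .
$$
This subspace is proper. Otherwise, take a basis $(\omega_i)$ of $\cF$, and let
$R_i$ be the rational functions attached to the dual basis. Then $f$ would agree
with $\sum_i\omega_iR_i$ on $\al q^{\Z}$. This set accumulates at $0$, so $f$
would be rational, hence a polynomial. We can therefore choose
$\eta_\al\in\cF\setminus\{0\}$ annihilated by $\cL_\al$.

Let $\cW$ be the span in the statement, and let $\varphi\in\cF^*$ vanish on
$\cW$. We claim that $\varphi$ belongs to some $\cL_\al$. Put
$u(x)=\varphi(f(x))$. The $\tau$ linear forms
$$
c\longmapsto\sum_{x\in X}c_xx^tu(x)\qquad(0\le t<\tau)
$$
vanish on $\cC'$, so they are linearly dependent on $\cC$. Thus there is a
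nonzero $B\in K[z]$ of degree less than $\tau$ such that $(B(x)u(x))_{x\in X}$
is orthogonal to $\cC$. By the definition of $\cC$, there is $A\in K[z]$ of
degree less than $D$ with $B(x)u(x)=A(x)$ on $X$. Put $R=A/B$.

Let $X'$ be the set of $x$ such that $x,qx,\dots,q^mx$ all lie in $X$ and none
of them is a zero of $B$. Then $|X'|\ge V-mn-(m+1)\tau$. Applying $\varphi$ to
\eqref{eq} at $z=x$ shows that the polynomial
$$
\Big(\sum_{l=0}^mp_l(z)R(q^lz)-\varphi(1)p(z)\Big)\prod_{l=0}^mB(q^lz)
$$
vanishes on $X'$. Its degree is at most $g+D+(m+1)\tau$. This is less than
$|X'|$ for large $L$, because $D+2(m+1)\tau\le V/2$. Therefore
\begin{equation}\label{Req}
\sum_{l=0}^mp_l(z)R(q^lz)=\varphi(1)p(z).
\end{equation}
It follows that $R$ has no pole in a regular class: at a pole $\al q^j$ with $j$
maximal, exactly one term of \eqref{Req} would be singular. Now choose a point of
$X'$, lying in the class of $\al$ say. The sequences $R(\al q^j)$ and
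$u(\al q^j)$ satisfy the same recurrence and agree at $m$ consecutive indices.
They agree for all $j\in\Z$, and so $\varphi\in\cL_\al$. This proves the claim.

The annihilator of $\cW$ is thus covered by the finitely many subspaces
$\cL_\al$. Since $K$ is infinite, it is contained in one of them, and the
corresponding $\eta_\al$ belongs to $\cW$.
\end{proof}

\section{Proof of Theorem 1}

We use the Bombieri--Vaaler form of Siegel's lemma ([BVa]; see also
[BG, Theorem 2.9.4]).

\begin{lem}[Siegel's lemma]
Let $A$ be a $D\times V$ matrix over $K$ of rank $D<V$, and let $h(A)$ be the
height of the vector of its maximal minors. The kernel of $A$ has a basis
$c_1,\dots,c_{V-D}$ such that
$$
\sum_k h(c_k)\le h(A)+\frac12\log\binom VD
+\frac{V-D}{2[K:\Q]}\log|\operatorname{disc}K| .
$$
\end{lem}

Apply this to the matrix $(x^k)$, with $0\le k<D$ and $x\in X$. Put
$\Lambda_w=\max(1,\max_{x\in X}|x|_w)$, so that
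\begin{equation}\label{Lambda}
\sum_wd_w\log\Lambda_w\le\theta L+O_S(1).
\end{equation}
Each maximal minor is a product of $\binom D2$ differences of elements of $X$.
We obtain a basis $c_1,\dots,c_N$ of $\cC$ whose heights $\mu_k=h(c_k)$ satisfy
\begin{equation}\label{H}
0\le\mu_1\le\dots\le\mu_N,\qquad
H:=\sum_{k=1}^N\mu_k\le\tfrac12\theta D^2L+O_S(V^2).
\end{equation}

We shall show that the condition
\begin{equation}\label{star}
r(S)-r(S')\le\rho\,(|S|-|S'|)\qquad\text{for every }S'\subset S
\end{equation}
forces $n=|S|$ to be bounded.

\begin{lem}
Assume \eqref{star}. There are $K$-linearly independent numbers
$I_i=I(c^{(i)},t_i,l_i)$, $1\le i\le e$, with $c^{(i)}\in\cC$ and $e\le mn+1$,
whose span contains one of the $\eta_\al$, and such that
$$
\sum_{i=1}^eh(c^{(i)})\le\frac{\rho M}{M-1}\cdot\frac{\theta D^2}2
+O\Big(\frac{\theta V^2}n\Big)+O_S(V).
$$
\end{lem}

\begin{proof}
Put $N'=N-\tau+1$. For $0\le k\le N'$, let $\cW_k$ be the span of all the
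$I(c_j,t,l)$ with $j\le k$, and let $e_k=\dim\cW_k$. Put $e=e_{N'}$. By Lemma 5,
$\cW_{N'}$ contains one of the $\eta_\al$. Build a basis of $\cW_{N'}$ step by
step, passing from $\cW_{k-1}$ to $\cW_k$ by adding $e_k-e_{k-1}$ numbers of the
form $I(c_k,t,l)$. With $\mu_0=0$, this basis satisfies
\begin{equation}\label{abel}
\sum_{i=1}^eh(c^{(i)})=\sum_{k=1}^{N'}(e_k-e_{k-1})\mu_k
=\sum_{k=0}^{N'-1}(\mu_{k+1}-\mu_k)(e-e_k).
\end{equation}

Let $k\ge1$, and let $X_k$ be the union of the supports of $c_1,\dots,c_k$. Any
$D$ columns of the matrix defining $\cC$ are independent. Hence the elements of
$\cC$ supported in $X_k$ form a space of dimension $|X_k|-D$, and
$|X_k|\ge D+k$. Since $K$ is infinite, some linear combination $c$ of
$c_1,\dots,c_k$ has support $X_k$. Then $|S_c|L\ge D+k$, that is,
$$
n-|S_c|\le(N-k)/L .
$$
All the $I(c,t,l)$ lie in $\cW_k$. By Lemma 4 and \eqref{star},
$$
e-e_k\le r(S)+1-r(S_c)+b\le\frac{\rho(N-k)}L+b+1 .
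$$
For $k=0$, condition \eqref{star} with $S'=\emptyset$ gives
$e-e_0\le\rho(N+D)/L+1$.

Now substitute these bounds into \eqref{abel}. We have
$$
\sum_{k=0}^{N-1}(\mu_{k+1}-\mu_k)(N-k)=H,\qquad
\mu_1\le\frac HN,\qquad \mu_{N'}\le\frac H\tau,
$$
and therefore
$$
\sum_{i=1}^eh(c^{(i)})\le\frac\rho L(H+D\mu_1)+(b+1)\mu_{N'}
\le\frac{\rho M}{M-1}\cdot\frac HL+(b+1)\frac H\tau .
$$
The lemma follows from \eqref{H} and $D^2L/\tau=MV^2/n$.
\end{proof}

\begin{lem}
The numbers $I_i$ of Lemma 7 satisfy
$$
-d_v\log\max_i\frac{|I_i|_v}{|c^{(i)}|_v}\le\sum_{i=1}^eh(c^{(i)})
+(m+1)\theta\tau V+O\Big(\frac{\theta V^2}n\Big)+O_S(V).
$$
\end{lem}

\begin{proof}
For $\al\in S$, put $\xi_{\al,j}=f(\al q^j)$ for $0\le j<m$, and
$\xi_{\al,m}=1$. By Lemma 3,
$$
I_i=\sum_{\al\in S}\sum_{j=0}^mA_{(\al,j),i}\,\xi_{\al,j},\qquad
|A_{(\al,j),i}|_w\le L_w\,|c^{(i)}|_w\,\Lambda_w^\tau\,U_{\al,w},
$$
where the coefficients lie in $K$, and $L_w$ equals $L$ if $w$ is archimedean
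and $1$ otherwise.

Fix a basis of $\cF$, independent of $L$. Among its coordinate forms, choose
$\varphi_1,\dots,\varphi_e$ such that $\Delta=\det(\varphi_a(I_i))\neq0$. The
matrix $(\varphi_a(I_i))$ is the product of $(\varphi_a(\xi_{\al,j}))$, which
belongs to a finite set independent of $L$, and $(A_{(\al,j),i})$. A minor of
the second matrix uses each row $(\al,j)$ at most once. By the Cauchy--Binet
formula, a minor of $(\varphi_a(I_i))$ with column set $J$ therefore has
absolute value at most $B_w\prod_{i\in J}|c^{(i)}|_w$ at $w$, where
$$
B_w=C_w\,(L_w\Lambda_w^\tau)^e\prod_{\al\in S}U_{\al,w}^{m+1}.
$$
Here $C_w\ge1$ is independent of $L$ and equals $1$ for almost all $w$. In
particular,
$$
|\Delta|_w\le B_w\prod_{i=1}^e|c^{(i)}|_w .
$$

At the place $v$ we can do better. Let $\eta$ be one of the $\eta_\al$ lying in
the span of the $I_i$. Cramer's rule gives $\Delta\eta=\sum_i\Delta_iI_i$, where
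$\Delta_i$ is a combination, with coefficients $\pm\varphi_a(\eta)$, of the
minors of order $e-1$ that omit column $i$. Since $\eta$ is nonzero and belongs
to a finite set independent of $L$,
$$
|\Delta|_v\le\exp(O_S(1))\,B_v\prod_{i=1}^e|c^{(i)}|_v\cdot
\max_i\frac{|I_i|_v}{|c^{(i)}|_v}\,.
$$
By \eqref{Lambda}, Lemma 3 and the inequality $eL\le(m+1)V$,
$$
\sum_wd_w\log B_w\le(m+1)\theta\tau V+\tfrac12(m+1)g\theta nL^2+O_S(V).
$$
Since $nL^2=V^2/n$, the lemma follows from the product formula
$\sum_wd_w\log|\Delta|_w=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose that $S$ satisfies \eqref{star} and that $\kappa n\ge2M$. Combine
Lemmas 2, 7 and 8, divide by $\theta D^2/2$, and let $L\to\infty$. The terms
$O_S(V)$, which contain all the dependence on the points, disappear. Using
$\tau V=D^2/M$ and $DL\le V^2/n$, we obtain
$$
\frac{2\kappa}\lambda\Big(1-\frac1{M^2}\Big)^2\le
\frac{\rho M}{M-1}+\frac{2(m+1)}M+\frac{C(M,m,g)}n .
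$$
Since $\rho<2\kappa/\lambda$, we can choose $M$, independently of $S$, so that
this inequality is false for all large $n$. Hence there is
$n_0=n_0(m,g,\kappa,\lambda,\rho)$ such that every set satisfying \eqref{star}
has at most $n_0$ elements.

For a finite set $S$ of regular classes, put $\delta(S)=\rho|S|-r(S)$. Among the
subsets of any given $S$, one that maximizes $\delta$ satisfies \eqref{star}, so
it has at most $n_0$ elements. On sets of that size, $\delta$ takes only finitely
many values. Thus $\delta$ attains its maximum over all finite sets at some
$S_0$ with $|S_0|\le n_0$.

Let $\cE$ consist of $S_0$ and the classes that are not regular. Then
$|\cE|\le n_0+2g$. If $S$ is a finite set of classes disjoint from $\cE$, then
$\delta(S\cup S_0)\le\delta(S_0)$, and so
$$
r(S)\ge r(S\cup S_0)-r(S_0)\ge\rho|S| .
$$
This is the assertion of Theorem 1.
\end{proof}

\begin{proof}[Proof of Corollary 1]
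Put $k=\lfloor\lambda/(2\kappa)\rfloor+1$ and apply Theorem 1 with $\rho=1/k$.
Remove the points whose classes lie in $\cE$, and consider the remaining
$f(\al)$ in the $K$-vector space $\Cv/K$. Every finite subfamily with $n$
members has rank at least $n/k$. Horn's theorem [Ho] states that a finite family
of vectors is a union of $k$ linearly independent families if and only if each
of its subfamilies has at most $k$ times as many members as its rank. So every
finite subfamily has the required partition. As $K$ is countable, K\"onig's lemma
gives a partition of the whole family.
\end{proof}

\end{document}
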